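\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}

\title{Invasion percolation with one invaded arm:\\ quasimultiplicativity and arm exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study arm events in two-dimensional invasion percolation with one invaded arm and $k$ non-invaded arms. We prove that their probabilities are quasimultiplicative, and that for every $k\ge2$ they are comparable, uniformly in the radii, to the probability for $k=2$. On the triangular lattice we prove that the corresponding exponents exist. This confirms a prediction of Damron, Hanson and Sosoe and, together with their results, gives an invasion arm exponent for every color sequence.
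\end{abstract}

\section{Introduction}

This paper concerns arm events for the two-dimensional invasion percolation cluster. These are the events on which an annulus is crossed by disjoint paths, some invaded and some not, in a prescribed cyclic order.

In critical percolation, arm probabilities are quasimultiplicative \cite{kesten,nolin}, and on the triangular lattice they have exponents \cite{LSW,SW,BN}. The invasion cluster resembles a large critical cluster in many ways \cite{jarai,DSV}, and Damron, Hanson and Sosoe \cite{DHS} compared the arm events of the two models. When at least two arms are invaded, they showed that the invasion probability has the order of a critical arm probability. When only one arm is invaded, they showed that this comparison fails by a power of the radius, and they were left with bounds that do not match. In \cite[Remark~3]{DHS} they leave open whether exponents exist in this case, and they predict that the exponent is the same for every number $k\ge2$ of non-invaded arms. We know of no later progress on either question.

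We answer both. As there is no critical event to compare with, the separation and gluing of arms has to be done for the invasion itself. The usual arguments \cite{kesten,nolin} do not apply as they stand, because being invaded is neither a local nor a monotone property of the weights.

\subsection{Invasion percolation}

We consider bond invasion on $\Z^2$ and site invasion on the triangular lattice $\T$. The edges of $\Z^2$, or the sites of $\T$, carry independent weights $t$, uniform on $[0,1]$. Starting from the origin, one repeatedly adds the lightest edge (site) that touches the current set and is not yet in it. The set eventually invaded is the cluster $S$. An edge or site is \emph{$p$-open} if its weight is at most $p$, and \emph{$p$-closed} otherwise. In both models $p_c=1/2$.

A color sequence $\sigma$ is a cyclic word in the letters $O$ and $C$, with at least one $O$. Let $B(n)=[-n,n]^2$. We write $A_\sigma(m,n)$ for the event that disjoint arms join $\partial B(m)$ to $\partial B(n)$ in the order $\sigma$. Here $O$ stands for an invaded path and $C$ for a non-invaded dual path (on $\T$, a non-invaded path). We put $A_\sigma(n)=A_\sigma(|\sigma|,n)$. On $\Z^2$, our results hold whether the arms are required to be edge-disjoint or vertex-disjoint. The notation $a\asymp b$ means that $a/b$ is bounded above and below by positive constants.

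\subsection{Main results}

The reduced sequence $\tilde\sigma$ is obtained from $\sigma$ by shortening every run of more than two $C$'s to $CC$. Let $\sigma_k$ consist of one $O$ and $k$ $C$'s, so that $\tilde\sigma_k=\sigma_{\min(k,2)}$. By \cite[Theorem~1]{DHS}, if $\sigma$ has at least two $O$'s, then $\PP(A_\sigma(n))$ is comparable to the critical probability of the arm sequence $\tilde\sigma$. Our theorems treat the remaining sequences.

\begin{thm}\label{thm:main}
On $\Z^2$ and on $\T$, for every $k\ge1$ and uniformly in $k+1\le l\le m\le n$,
\begin{align}
\PP(A_{\sigma_k}(m,n))&\asymp\PP(A_{\tilde\sigma_k}(m,n)),\label{eq:reduce}\\
\PP(A_{\sigma_k}(l,n))&\asymp\PP(A_{\sigma_k}(l,m))\,\PP(A_{\sigma_k}(m,n)).\label{eq:qm}
\end{align}
In particular, $\PP(A_{\sigma_k}(n))\asymp\PP(A_{\sigma_2}(n))$ for every $k\ge2$.
\end{thm}

\begin{thm}\label{thm:exp}
On $\T$ there are constants $\alpha_1$ and $\alpha_2=\alpha_3=\cdots$ such that, for every $k\geq 1$,
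\[
\PP(A_{\sigma_k}(n))=n^{-\alpha_k+o(1)}.
\]
Moreover, there is $C=C(k)$ such that for every $R\ge2$ and all $m$ large enough depending on $R$,
\[
C^{-1}R^{-\alpha_k}\le\PP(A_{\sigma_k}(m,Rm))\le CR^{-\alpha_k}.
\]
\end{thm}

\begin{remark}
Together with \cite[Theorem~1 and Remark~2]{DHS}, these theorems show that $\PP(A_\sigma(n))\asymp\PP(A_{\tilde\sigma}(n))$ for \emph{every} color sequence, and that on $\T$ every color sequence has an exponent. The bounds of \cite{DHS} now apply to actual exponents. In particular,
\[
5/48\le\alpha_1<1/4<\beta_2'\le\alpha_2<2/3,
\]
where $\beta_2'=0.3566\ldots$ is the monochromatic two-arm exponent \cite{BN,NQSZ}. These inequalities also follow from Lemmas~\ref{lma:flood}(a) and~\ref{lma:gain} below. Thus no further reduction of $\sigma_k$ is possible.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:exp} depends on the triangular lattice only through two convergence theorems of Garban, Pete and Schramm \cite{GPSa,GPSb}. They point out in \cite[Section~1.3]{GPSb} that both would follow on $\Z^2$ from Cardy's formula, a proof of which appears in the recent preprint \cite{OAI}. We have not checked this transfer, and so we claim Theorem~\ref{thm:exp} only on $\T$. We also do not determine the values of $\alpha_1$ and $\alpha_2$, or remove the $o(1)$ when the inner radius is fixed.
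\end{remark}

\subsection{Notation}

We treat both models as site models on a planar triangulation. On $\T$ nothing needs to be done, and all sites are called \emph{random}. On $\Z^2$ the sites are the vertices, edges and faces, two of them being adjacent when one lies in the boundary of the other. Only the edges are random; vertices have weight $0$ and faces have weight $2$.

Paths and loops use no faces, and dual paths and loops use no vertices. Closed paths are always dual. A \emph{circuit} is a loop surrounding the origin. Arms are \emph{disjoint} if they share no random site. We discard the null event on which two random weights coincide, or a weight equals one of our deterministic levels.

Let $D(x,r)$ be the closed Euclidean disc, $D(r)=D(0,r)$ and $Ann(m,n)=D(n)\setminus D(m)$. A set $U$ is \emph{$k$-thin} in an annulus if every circuit of the annulus has at least $k$ random sites outside $U$. By Menger's theorem and duality, this holds if and only if $k$ disjoint dual crossings avoid the random sites of $U$. We call $U$ \emph{$w$-wide} if its $w$-neighborhood is $1$-thin. If $w$ and the inner radius both exceed $k$, a $w$-wide set is $k$-thin.

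Let $T_k(m,n)$ be the event that $S$ is $k$-thin in $Ann(m,n)$. Put $k^*=1$ if $k=1$, and $k^*=4k$ otherwise. The cluster $S$ crosses every annulus, and $k^*$ edge-disjoint dual crossings yield $k$ vertex-disjoint ones. Hence
\begin{equation}\label{eq:TA}
T_{k^*}(m/2,2n)\subset A_{\sigma_k}(m,n)\subset T_{\min(k,2)}(2m,n/2).
\end{equation}

The invaded weights have limit superior $p_c$ \cite{CCN}, and infinitely many of them exceed $p_c$. In particular, $S$ contains every $p_c$-open site adjacent to it. An \emph{outlet} is an invaded site $x\ne0$ that is heavier than all sites invaded after it. Its \emph{past} is the set invaded before it. Every other site adjacent to the past is heavier than $x$. So the past is surrounded by a dual circuit through $x$ with weights at least $t_x$.

\subsection{Outline of the paper}

Section~\ref{sec:tools} lists the near-critical estimates that we use.

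In Section~\ref{sec:main} we place the arm event between two local events. The larger one, which asks for a crossing with a thin \emph{flood}, is submultiplicative. The smaller one asks for a \emph{channel}, a structure that confines the invasion. A channel is monotone in the weights near its ends, so channels can be glued. Proposition~\ref{prop:sep} shows that the two events have comparable probabilities.

The multiscale scheme and the fences in that proof are adapted from Kesten \cite{kesten}. The scheme closes because outlets can be placed at many different scales, which gains a power of the radius; this idea is from \cite[Section~4.1]{DHS}. Once quasimultiplicativity is known, a six-arm estimate as in \cite[Lemma~4]{DHS} shows that two non-invaded arms can be widened to a corridor. This gives \eqref{eq:reduce}.

In Section~\ref{sec:exp} we combine quasimultiplicativity with scaling limits, as is done in \cite{SW,BN}. For $k\ge2$ the corridor can be seen in the limit of the invasion tree. For $k=1$ there need be no corridor, and we use the near-critical ensemble instead.

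\section{Tools from near-critical percolation}\label{sec:tools}

Let $L(p)$ be the correlation length and $p_n=\inf\{p>p_c:L(p)\le n\}$. Then $p_n$ is nonincreasing and $L(p_n)\asymp n$. Let $\pi_\sigma(r,R)$ be the critical arm probability in $Ann(r,R)$, and let $\pi_4(R)$ be the critical probability of four alternating arms from a site to distance $R$. The following facts hold on both lattices; see \cite{kesten,nolin} and \cite[Section~2]{DHS}.

\begin{itemize}
\item (RSW) At any level in $[p_c,p_n]$, rectangles of a given shape and of diameter $O(n)$ have open and closed crossings with probability bounded below. Also, $D(n)$ is joined to infinity by a $p_n$-open path with probability bounded below.

\item For $r\ge n$, each of the following has probability at least
\begin{equation}\label{eq:super}
1-Ce^{-cr/n}:
\end{equation}
a given rectangle of fixed shape and diameter $r$ has a $p_n$-open crossing; and $Ann(r,2r)$ contains a $p_n$-open circuit joined to infinity by a $p_n$-open path.

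\item The probabilities $\pi_\sigma(r,R)$ are quasimultiplicative and bounded below by a power of $r/R$. For $R\le n$ they change by at most a constant factor when $p_c$ is replaced by $p_n$. At that level the arms can be separated and extended by RSW constructions, at constant cost \cite[Theorems~11 and~27]{nolin}.

\item Different levels may be used for the two colors (\cite[(2.2)]{DHS}, \cite[Proposition~1.3]{GPSb}). For $r\le R\le n$,
\begin{equation}\label{eq:stab}
\PP\big(\text{$p_n$-open and $p_c$-closed arms cross $Ann(r,R)$ in the order $\sigma$}\big)\le C\pi_\sigma(r,R).
\end{equation}

\item We have Kesten's scaling relation, the five-arm bound, and the six-arm bound which follows from it by Reimer's inequality \cite{reimer}:
\begin{equation}\label{eq:arms}
\begin{gathered}
(p_n-p_c)\,n^2\pi_4(n)\asymp1,\\
\pi_{OOCOC}(r,R)\le C(r/R)^2,\qquad \pi_{OCCOCC}(r,R)\le C(r/R)^{2+c}.
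\end{gathered}
\end{equation}
The arm bounds also hold with the colors exchanged.

\item (Generalized FKG) Let $Z^+$ and $Z^-$ be disjoint sets of sites. Suppose that two events are both preserved by raising weights in $Z^+$ and by lowering weights in $Z^-$, and that outside $Z^+\cup Z^-$ they depend on disjoint sets of sites. Then they are positively correlated. This is Harris' inequality, applied conditionally on the weights outside $Z^+\cup Z^-$.
\end{itemize}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Until the last step of the proof, all radii are assumed to exceed a constant, which may depend on the parameters fixed so far.

\subsection{A local version of the arm event}

Let $\gamma=(v_0,\dots,v_N)$ be a path in a region $\Omega$, and let $q\ge p_c$. The \emph{level} of $\gamma$ at time $i$ is
\[
h_i=\max\{q,t_{v_{i+1}},\dots,t_{v_N}\}.
\]
Let $F_i$ be the set of sites reached from $v_i$ by a path in $\Omega$ whose other sites have weights less than $h_i$. The \emph{flood} of $\gamma$ is $F(\gamma)=\bigcup_iF_i$. Unless stated otherwise, $q=p_c$.

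We call $\gamma$ \emph{taut} if it is self-avoiding and none of its $p_c$-closed sites $v_i$ can be bypassed. That is, no path in $\Omega$ from $\{v_0,\dots,v_{i-1}\}$ to $\{v_{i+1},\dots,v_N\}$ has all its interior sites lighter than $v_i$. Define
\[
E_k(m,n)=\{\text{some taut crossing of $Ann(m,n)$ has a $k$-thin flood}\},
\]
and $e_k(m,n)=\PP(E_k(m,n))$. By convention $E_k(m,n)$ is the sure event if $n\le2m$. It depends only on the weights in $Ann(m,n)$.

\begin{lma}\label{lma:local}
If $m\le m'\le n'\le n$, then $T_k(m,n)\subset E_k(m,n)\subset E_k(m',n')$.
\end{lma}

\begin{proof}
Passing to a subpath in a smaller region preserves tautness, and can only lower the levels and shrink the flood. This gives the second inclusion.

For the first, let $\gamma$ be a path from $0$ to the boundary of $D(n)$ whose weights, listed in decreasing order, are lexicographically minimal. It is taut in $D(n)$, so it suffices to show that $F(\gamma)\subset S$. Let $x_0=0$, and let $x_1,\dots,x_J$ be, in order, the sites $v_i$ with $i\ge1$ and $t_{v_i}>h_i$. If $x_j=v_i$, put $P_j=F_i$. Then $F(\gamma)=\bigcup_jP_j$. By minimality, $P_j$ does not reach the boundary when $j<J$.

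Suppose that $x_j$ has just been invaded, and that every other site on the boundary of the previously invaded set is heavier than $x_j$. If $j<J$, the invasion next fills $P_j$ and then takes $x_{j+1}$, which is the lightest site on its boundary. By induction, $S$ contains $P_0,\dots,P_{J-1}$ and $x_J$. The other sites of $P_J$ are $p_c$-open, so they too are invaded.
\end{proof}

\begin{lma}\label{lma:flood}
Let $\gamma$ be a crossing of an annulus $\Omega$, and let $F=F(\gamma)$.
\begin{enumerate}[(a)]
\item If $F$ is $k$-thin with $k\le2$, then $k$ disjoint $p_c$-closed crossings of $\Omega$ avoid $F$.
\item Suppose that $F$ is $1$-thin and that $\cO\subset\Omega$ is a $p$-open circuit, with $p>p_c$. Then $h_i\le p$ whenever $F_i$ has a site outside $\cO$, and all sites of $F$ outside $\cO$ are $p$-open.
\item Suppose that $\gamma$ is taut, that $x\in\gamma$ is $p_c$-closed, and that $D(x,r)\subset\Omega$ contains neither end of $\gamma$. Then $x$ has four alternating arms to distance $r$, two along $\gamma$ and two $p_c$-closed.
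\end{enumerate}
\end{lma}

\begin{proof}
(a) Otherwise some circuit has at most $k-1\le1$ sites that are $p_c$-closed and outside $F$. This circuit meets $\gamma$, and $F$ contains all $p_c$-open sites adjacent to it. So the circuit has at most $k-1$ sites outside $F$, a contradiction.

(b) If $h_i>p$, then $F_i$ misses $\cO$, since it would otherwise contain $\cO$. So $h_j\le p$ at the first time $j$ that $\gamma$ meets $\cO$. If $h_i>p$, then $i<j$, and $F_i$ lies inside $\cO$. Both claims follow.

(c) The two halves of $\gamma$ are not joined by sites lighter than $x$. Duality in $D(x,r)$ gives the closed arms.
\end{proof}

\subsection{Channels and gluing}

A \emph{pair} on a region $\Omega$ consists of a function $h:\Omega\to\{0\}\cup[p_c,1]$, with support $U=\{h>0\}$, and a set $\Gamma\subset U$ with a marked \emph{exit} $y_+$, which may be at infinity. The pair $(\Gamma,h)$ is a \emph{channel} if the following two conditions hold.
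\begin{enumerate}[(C1)]
\item Each $v\in\Gamma$ is joined to $y_+$ by a path in $\Gamma$ whose sites other than $v$ are $h(v)$-open.
\item If $v\in U$ is adjacent to $w\in\Omega\setminus\Gamma$ and $h(w)<h(v)$, then $w$ is $h(v)$-closed.
\end{enumerate}
The value $h(v)$ serves as an upper bound for the weights invaded after $v$.

\begin{lma}\label{lma:confine}
Let $(\Gamma,h)$ be a channel on the whole lattice with exit at infinity. If $0\in\Gamma$ or $h(0)=1$, then $S\subset U$.
\end{lma}

\begin{proof}
For $v\in S$, let $\ell(v)$ be the supremum of the weights invaded after $v$. We show that $\ell(v)\le h(v)$. This holds for $v\in\Gamma$, because the first non-invaded site on the path given by (C1) is always available to the invasion. So it holds for the origin. Now let $w\notin\Gamma$ be invaded from a neighbor $v$ with $\ell(v)\le h(v)$. Then $t_w\le h(v)$, and (C2) gives $h(w)\ge h(v)\ge\ell(v)\ge\ell(w)$.
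\end{proof}

Let $\delta\le1/10$. A pair on $Ann(m,n)$ is \emph{$\delta$-separated} if $\Gamma$ also has a marked \emph{entrance} $y_-$ and the following hold.
\begin{enumerate}[(S1)]
\item $\Gamma\subset\{|y_-|\le|x|\le|y_+|\}$, with $|y_-|\le m/\delta$ and $|y_+|\ge\max(\delta n,10|y_-|)$.
\item The discs $D(y_\pm,\delta|y_\pm|)$ lie in $Ann(m,n)$, and $h$ is constant on each of them.
\item $p_n\le h\le p_{\delta m}$ on $U$, and $h\le p_{\delta n}$ outside $D(|y_+|)$.
\end{enumerate}
These conditions do not involve the weights, and they become weaker as $\delta$ decreases.

We allow two degenerate cases. If $m=0$, the region is $D(n)$. We then drop the conditions involving $y_-$ and $m$, and require that $0\in\Gamma$ or $h(0)=1$. If $n=\infty$, the exit is at infinity, and we drop the conditions involving $y_+$ and $n$.

For a family $\cH$ of pairs, let $N(\cH)$ be the event that one of them is a channel. We write $N_k^\delta(m,n)$ when $\cH$ consists of all $\delta$-separated pairs on $Ann(m,n)$ with $k$-thin support.

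\begin{lma}\label{lma:glue}
For each $\delta\le1/10$ there are $K\ge1/\delta$ and $c>0$ with the following property. Let $\cH^1$ and $\cH^2$ be families of $\delta$-separated pairs on $Ann(l,m)$ and $Ann(Km,n)$, where $l=0$ and $n=\infty$ are allowed. With probability at least $c\,\PP(N(\cH^1))\PP(N(\cH^2))$, there are pairs $(\Gamma^i,h^i)\in\cH^i$ and a $\delta$-separated channel $(\Gamma,h)$ on $Ann(l,n)$ such that:
\begin{enumerate}[(a)]
\item $h=h^1$ on $D(|y^1_+|)$, $h=h^2$ on $\{|x|\ge|y^2_-|\}$, and $\Gamma\supset\Gamma^2$;
\item if $U^1$ and $U^2$ are $k$-thin and $m\ge m_0(\delta,k)$, then $U$ is $k$-thin;
\item $Ann(\delta m/2,2Km/\delta)$ contains a $p_{\delta Km}$-closed circuit.
\end{enumerate}
\end{lma}

\begin{proof}
\textbf{Step 1.} Fixing the ends. Put $\theta=\delta/100$. At the cost of a factor depending on $\delta$, we may fix points $z_1,z_2$, of norms $r_1,r_2$, and keep only the pairs with
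\[
|y^1_+-z_1|\le\theta r_1,\qquad |y^2_--z_2|\le\theta r_2.
\]
Then $h^i$ equals a positive constant $g_i$ on $D(z_i,50\theta r_i)$. By (S3),
\begin{equation}\label{eq:levels}
p_{\delta m}\ge g_1\ge p_m\ge p_{\delta Km}\ge g_2.
\end{equation}
Let $\Omega^1=Ann(l,(1+10\theta)r_1)$ and $\Omega^2=Ann((1-10\theta)r_2,n)$. Let $\mathcal N^i$ be the event that one of the retained pairs of $\cH^i$, restricted to $\Omega^i$, is a channel. Then $\PP(\mathcal N^i)\ge c\,\PP(N(\cH^i))$.

\medskip\noindent
\textbf{Step 2.} The connecting event. Let $K_0$ be large and $K=10K_0/\delta$. Let $\Sigma$ be the curve that runs radially from $z_1$ to radius $6K_0m$, follows that circle the shorter way, and then runs radially to $z_2$. Put
\[
\Sigma_j=\bigcup_{x\in\Sigma}D(x,j\theta|x|),\qquad
\mathsf C_j=Ann\big((1+j\theta)r_1,(1-j\theta)r_2\big)\setminus\Sigma_j .
\]
Thus $\mathsf C_j$ is an annulus with a corridor removed, and it is simply connected. Let $\mathcal X$ be the event that all of the following exist.
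\begin{enumerate}
\item A $p_{\delta m}$-closed loop $\kappa$ in $\mathsf C_4\setminus\mathsf C_6$ that surrounds $\mathsf C_6$.
\item For $i=1,2$, a $p_c$-open loop $\cO_i$ in $D(z_i,3\theta r_i)$ that surrounds $D(z_i,2\theta r_i)$.
\item A path $\varphi$ in $\Sigma_3$ from $\cO_1$ to $\cO_2$, made of a $p_m$-open part inside $D(3K_0m)$ followed by a $p_c$-open part.
\item Two rungs across the corridor, lying outside $\kappa$ and with both ends adjacent to $\kappa$. The first is $p_{\delta Km}$-closed and lies in $Ann(K_0m,2K_0m)$. The second, called $\varrho$, is $p_c$-open and lies in $Ann(4K_0m,5K_0m)$.
\end{enumerate}

We claim that $\PP(\mathcal X)\ge c(\delta)$. Item 1 has probability at least $c(\delta)$, by RSW in a bounded number of boxes. Condition on the innermost such $\kappa$; the weights outside it are unexplored. By RSW, the closed rung has conditional probability at least some $c_1$ that does not depend on $K_0$. Fix $K_0$ so large that, by \eqref{eq:super}, $\Sigma_3\cap Ann(K_0m/2,3K_0m)$ has a radial $p_m$-open crossing with probability at least $1-c_1/2$. Then both occur with probability at least $c_1/2$. The remaining open paths can be built outside $Ann(K_0m,2K_0m)$, by RSW and generalized FKG. This proves the claim.

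Let $Z^+$ and $Z^-$ be the intersections of $\Omega^1\cup\Omega^2$ with $\mathsf C_4\setminus\mathsf C_6$ and with $\Sigma_3$, respectively. Raising weights in $Z^+$ preserves $\mathcal N^i$, because $\Gamma^i$ misses $Z^+$ by (S1). Lowering weights in $Z^-$ preserves $\mathcal N^i$, because $h^i$ is constant near $Z^-$, so that (C2) imposes nothing there. Both operations preserve $\mathcal X$. By generalized FKG,
\[
\PP(\mathcal N^1\cap\mathcal N^2\cap\mathcal X)\ge c\,\PP(\mathcal N^1)\PP(\mathcal N^2).
\]

\medskip\noindent
\textbf{Step 3.} The new channel. Assume that these three events occur. The rung $\varrho$ cuts the exterior $O$ of $\kappa$ in two. Let $O^1$ be the part strictly on the side of the origin, and let $O^2=O\setminus O^1$. Define
\[
h=h^i\text{ on }O\cap\Omega^i,\qquad h=g_i\text{ on }O^i\setminus\Omega^i,\qquad h=0\text{ off }O.
\]
Let $\Gamma$ be the union of $\cO_1$, $\varphi$, $\varrho$, $\cO_2$, $\Gamma^2$ and the sites of $\Gamma^1$ not inside $\cO_1$.

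For (C1), start from a site of $\Gamma^1$ and follow its old path until that meets $\cO_1$. Continue along $\cO_1$, $\varphi$ and $\cO_2$, and finish along the old path from $y^2_-$, which crosses $\cO_2$. By \eqref{eq:levels} all these weights are at most $p_m$, which suffices by (S3). The same route works from the new sites, since from $O^2$ onward all its weights are at most $g_2$.

For (C2), note that $h\le p_{\delta m}$ next to $\kappa$, by (S3). A neighbor of $O^1$ in $O^2$ lies on $\varrho\subset\Gamma$. Where $O$ leaves $\Omega^i$, and also inside $\cO_1$, the function $h$ is constant. All other cases are inherited from the old channels.

Property (a) and $\delta$-separation follow from the construction. The closed rung and an arc of $\kappa$ give (c).

For (b), suppose that a circuit has fewer than $k$ random sites outside $U$. If $m$ is large, it misses $\mathsf C_7$. It can therefore enter or leave $\Omega^i$ only inside $D(z_i,50\theta r_i)\subset U^i$. Cut it at these places, and close up the pieces inside these discs. The pieces in $\Sigma_7$ do not wind around the origin, so some piece in $\Omega^1$ or $\Omega^2$ does. As $U\cap\Omega^i\subset U^i$, this contradicts the thinness of $U^i$.
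\end{proof}

Degenerate channels exist with probability bounded below. On $D(m)$, let $\Gamma$ be a $p_c$-open circuit in $Ann(m/8,m/4)$, together with a $p_c$-open path from it to radius $m/2$. Take $h=1$ inside the circuit and $h=p_m$ elsewhere. On $Ann(n,\infty)$, let $\Gamma$ be an infinite $p_n$-open path after its last visit to $D(2n)$, and take $h=p_n$.

We glue two such channels to a given one and apply Lemma~\ref{lma:confine}. For every family $\cH$ of $\delta$-separated pairs on $Ann(m,n)$, this gives
\begin{equation}\label{eq:attach}
\PP\big(S\cap Ann(m/\delta,\delta n)\subset U\text{ for some pair in }\cH\big)\ge c(\delta)\,\PP(N(\cH)).
\end{equation}

Until further notice, $k\in\{1,2\}$ and $\pi=\pi_{\sigma_k}$. The next lemma is the lower bound of \cite[Theorem~2]{DHS}, proved for channels.

\begin{lma}\label{lma:gain}
There are $\delta_0,\epsilon,c>0$ such that for $b\ge100a$,
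\[
\nu(a,b):=\PP(N_k^{\delta_0}(a,b))\ge c\,\omega(a,b),\qquad\text{where }\omega(a,b)=(b/a)^\epsilon\pi(a,b).
\]
\end{lma}

\begin{proof}
We first work at the single level $p_b$. By arm separation, the following exist with probability at least $c\pi(a,b)$:
\begin{itemize}
\item $k$ disjoint closed crossings of $Ann(a,b)$;
\item an open crossing $\Gamma$ of $Ann(2a,b/2)$, with ends $y_\pm$;
\item small open loops that surround the discs $D(y_\pm,\delta_0|y_\pm|)$.
\end{itemize}
Let $U$ be the open cluster of $\Gamma$ in $Ann(a,b)$, together with the interiors of the two loops, and let $h=p_b\mathbf 1_U$. This is a $\delta_0$-separated channel with $k$-thin support. We call it \emph{flat}, because $h=p_b$ on $U$.

Let $K=K(\delta_0)$ and $K_1=8K/\delta_0^2$. For $r=K_1^ja\le b/K_1$ with $j\ge1$, apply Lemma~\ref{lma:glue} to flat pairs on $Ann(a,r)$ and $Ann(Kr,b)$. We obtain an event $V_r\subset N_k^{\delta_0}(a,b)$ of probability at least $c\pi(a,b)$. On $V_r$, the annulus $Ann(\delta_0r/2,2Kr/\delta_0)$ contains a $p_b$-closed circuit. Also, a $p_b$-open path joins $D(2Kr/\delta_0)$ to radius $\delta_0b$. The events $V_r$ are therefore disjoint, and for large $b/a$,
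\[
\nu(a,b)\ge c\log(b/a)\,\pi(a,b).
\]
By Lemma~\ref{lma:glue} again, we can fix $R$ so large that for all $b\ge100a$,
\[
\nu(a,Rb)\ge c\,\nu(a,b)\,\nu(Kb,Rb)\ge2\,\nu(a,b)\,\pi(b,Rb).
\]
Iterating this inequality proves the lemma.
\end{proof}

\subsection{Separation and quasimultiplicativity}

Let $M\ge100$, and let $\xi,\eta,\zeta>0$ be small. Put $Y_a=Ann(4a,(4+\eta)a)$, and let $\beta$ be a $p_c$-open crossing of $Y_a$. An \emph{outward finger} of $\beta$ consists of:
\begin{itemize}
\item a $p_c$-open path in $\{4a<|x|\le|y|\}$ from a site of $\beta$ to a site $y$;
\item a $p_c$-open loop that surrounds $D(y,\zeta a)$ and lies, with its interior, in $Ann((4+\eta)a,5a)$.
\end{itemize}
An \emph{inward finger} is defined in the same way, with the path in $\{|y|\le|x|\le(4+\eta)a\}$ and the loop in $Ann(3a,4a)$.

Write $Q=p_{\xi a}$. We call the block $Ann(a,Ma)$ \emph{good} if the following hold, and \emph{bad} otherwise.
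\begin{enumerate}[(G1)]
\item $Ann(a,2a)$ contains a $Q$-open circuit.
\item No site of $Y_a$ with weight in $(p_c,Q]$ has four alternating arms, $Q$-open and $p_c$-closed, to distance $a$.
\item Every $p_c$-open crossing of $Y_a$ has both an outward and an inward finger.
\item $Ann(8a,Ma)$ is not crossed by $k+1$ disjoint arms of which one is $p_{Ma}$-open and $k$ are $p_c$-closed.
\end{enumerate}
This depends only on the weights in the block.

\begin{lma}\label{lma:good}
There is $C_1$ such that, for every $M$, we can choose $\xi,\eta,\zeta$ so that $Ann(a,Ma)$ is bad with probability at most $C_1\pi(a,Ma)$ for all large $a$.
\end{lma}

\begin{proof}
By \eqref{eq:stab}, (G4) fails with probability at most $C\pi(a,Ma)$. Since $\pi(a,Ma)\ge c(M)$, it suffices to make the other three failure probabilities arbitrarily small. For (G1), take $\xi$ small and use \eqref{eq:super}. By \eqref{eq:stab} and \eqref{eq:arms}, the expected number of sites violating (G2) is at most
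\[
C\eta a^2(Q-p_c)\pi_4(\xi a)\le C\eta\xi^{-2},
\]
so we next take $\eta$ small.

For (G3) we adapt the fences of \cite{kesten}; see also \cite[Section~4]{nolin}. We work at level $p_c$ and treat outward fingers, the inward case being the same. For small $\eta$, each of eight equal sectors of $Y_a$ has a closed crossing with high probability. Every open crossing then lies in a union $\Pi$ of two adjacent sectors.

Let $c_1,c_2,\dots$ be the successive clockwise-most open crossings of $\Pi$, each strictly counterclockwise of the previous one. Their number is tight by RSW, and every open crossing of $\Pi$ meets one of them. Given $c_1,\dots,c_i$, the sites outside $\Pi$ and those counterclockwise of $c_i$ are unexplored.

Let $x$ be the outer end of $c_i$, let $\rho\le\eta a/100$, and let $x'$ be the point at distance $6\rho$ radially beyond $x$. By RSW and FKG, with conditional probability at least an absolute constant, the unexplored part of $D(x,9\rho)\setminus D(x,\rho)$ contains:
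\begin{itemize}
\item an open arc that starts next to $c_i$ and turns around $x$ inside $D(x,2\rho)$;
\item an open path that meets this arc and runs radially past $x'$, in a strip of width $\rho$;
\item an open loop in $D(x',3\rho)$ that surrounds $D(x',2\rho)$.
\end{itemize}
Stop the radial path when it first reaches radius $|x'|$. If $\zeta a\le\rho$, this gives a finger for every crossing that meets $c_i$. The trials with $\rho=10^{-j}\eta a$, $j\ge2$, are conditionally independent. So one of them succeeds with high probability when $\zeta$ is small.
\end{proof}

\begin{lma}\label{lma:surgery}
There is $\delta=\delta(M)>0$ with the following property. Suppose that $b\ge Ma$, that the blocks $Ann(a,Ma)$ and $Ann(b,Mb)$ are good, and that $\gamma$ is a taut crossing of $Ann(a,Mb)$ with $k$-thin flood. Then there is a $\delta$-separated channel on $Ann(a,Mb)$ with $k$-thin support. If $F(\gamma)$ is $w$-wide, so is this support.
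\end{lma}

\begin{proof}
Consider the part of $\gamma$ between its last exit from $D(4a)$ and its next arrival at radius $(4+\eta)b$. It starts with a crossing of $Y_a$ and ends with a crossing of $Y_b$. Both are $p_c$-open, by (G1), (G2) and Lemma~\ref{lma:flood}(b),(c).

Put $q=p_{Mb}$. The remainder of $\gamma$ crosses $Ann(8b,Mb)$. By (G4) and Lemma~\ref{lma:flood}(a), it is not $q$-open. So all levels along the chosen part exceed $q$.

Attach an inward finger to the first crossing and an outward finger to the second. This gives a path $\gamma'=(u_0,\dots,u_{N'})$, possibly not self-avoiding, from the tip $y_-$ of the first finger to the tip $y_+$ of the second. Let $h_i'$ and $F_i'$ be its levels and floods, computed with this $q$.

Let $v_j=u_i$ if $u_i$ lies on the retained part of $\gamma$. Otherwise, let $v_j$ be the site where the finger of $u_i$ is attached. The fingers and their attachment sites are $p_c$-open, and $h_j>q$. Hence
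\begin{equation}\label{eq:smaller}
h_i'\le h_j\quad\text{and}\quad F_i'\subset F_j.
\end{equation}

Let $\Gamma$ be the set of sites of $\gamma'$. Define $h(v)=\max\{h_i':v\in F_i'\}$, and $h(v)=0$ if there is no such $i$. Then (C1) holds. In the situation of (C2), choose $i$ with $v\in F_i'$ and $h(v)=h_i'$. Then $w\notin F_i'$, so $t_w\ge h_i'$. Equality is impossible, because $h_i'$ is either $q$ or the weight of a site of $\Gamma$. So $(\Gamma,h)$ is a channel.

The function $h$ is constant on $p_c$-open clusters, and hence on the loop of each finger. Redefine $h$ inside each loop to be this constant. The only sites of $\Gamma$ inside a loop are on its finger, where $h$ does not change. So we still have a channel.

Its support lies in the union of $F(\gamma)$ and the two interiors. A circuit that enters an interior can be rerouted along the loop, which is in $F(\gamma)$. So thinness and wideness are preserved.

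For small $\delta$, conditions (S1) and (S2) hold by construction. By \eqref{eq:smaller}, (G1) and Lemma~\ref{lma:flood}(b), we have $q\le h\le p_{\xi a}$ on the support, and $h\le p_{\xi b}$ outside $D(2b)$. This gives (S3) once $\delta\le\xi/M$.
\end{proof}

\begin{prop}\label{prop:sep}
There is $\delta>0$ such that, for every large enough $\Lambda$ and all $n\ge m$,
\[
e_k(m,n)\le C(\Lambda)\,\PP\big(N_k^\delta(m/\Lambda,\Lambda n)\big).
\]
\end{prop}

\begin{proof}
Let $m_i=M^im$, and let $J$ be maximal with $m_J\le n$. By Lemma~\ref{lma:good} and the quasimultiplicativity of $\pi$, all the blocks between $m_i$ and $m_j$ are bad with probability at most $C_2^{j-i}\pi(m_i,m_j)$, where $C_2$ does not depend on $M$. Fix $M$ with $M^\epsilon\ge2C_2$. This probability is then at most $2^{-(j-i)}\omega(m_i,m_j)$. Let $\delta=\min(\delta(M),\delta_0)$.

Suppose that $E_k(m,n)$ occurs, and that the first and last good blocks are $Ann(m_i,m_{i+1})$ and $Ann(m_j,m_{j+1})$, with $i<j$. By Lemmas~\ref{lma:local} and~\ref{lma:surgery}, $N_k^\delta(m_i,m_{j+1})$ occurs. This event is independent of the bad blocks on either side. Hence
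\begin{align*}
e_k(m,n)\le{}&\sum_{0\le i<j<J}2^{-i-(J-j-1)}\,\omega(m,m_i)\,\PP\big(N_k^\delta(m_i,m_{j+1})\big)\,\omega(m_{j+1},m_J)\\
&+C(J+1)2^{-J}\omega(m,m_J),
\end{align*}
where the last term bounds the probability of having at most one good block.

Let $K=K(\delta)$ and $\Lambda\ge100K$. Lemma~\ref{lma:gain} gives
\[
\omega(m,m_i)\le C\nu(m/\Lambda,m_i/K),\qquad \omega(m_{j+1},m_J)\le C\nu(Km_{j+1},\Lambda n),
\]
and also $\omega(m,m_J)\le C\nu(m/\Lambda,\Lambda n)$. Recall that $N_k^{\delta_0}\subset N_k^\delta$. Two applications of Lemma~\ref{lma:glue} therefore bound each term of the sum by
\[
C\,2^{-i-(J-j)}\,\PP\big(N_k^\delta(m/\Lambda,\Lambda n)\big).
\]
Summing over $i$ and $j$ completes the proof.
\end{proof}

We combine Proposition~\ref{prop:sep} with \eqref{eq:attach} and Lemmas~\ref{lma:local} and~\ref{lma:gain}. For each fixed $\Lambda\ge1$, this gives
\begin{equation}\label{eq:compare}
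\PP(T_k(m,n))\asymp e_k(m,n)\asymp e_k(m/\Lambda,\Lambda n),\qquad e_k(m,n)\ge c\,\omega(m,n).
\end{equation}
In particular, changing the radii by constant factors changes $e_k$ by a constant factor. Next,
\begin{equation}\label{eq:eqm}
e_k(l,n)\asymp e_k(l,m)\,e_k(m,n).
\end{equation}
The upper bound follows from Lemma~\ref{lma:local} and independence. For the lower bound, apply Proposition~\ref{prop:sep} to $e_k(l,m)$ and to $e_k(K\Lambda^2m,K\Lambda^2n)$. Then glue the two channels by Lemma~\ref{lma:glue}, and use \eqref{eq:attach} and \eqref{eq:compare}.

\subsection{More than two non-invaded arms}

We now take $k=2$ in the definitions of $\pi$, $\omega$ and good blocks.

\begin{lma}\label{lma:neck}
There is $c'>0$ such that, for $1\le w\le m/10$, the following event has probability at most $C(w/m)^{c'}e_2(m,n)$: some taut crossing of $Ann(m/16,16n)$ has a flood $F$ that is $2$-thin in this annulus, but not $w$-wide in $Ann(m,n)$.
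\end{lma}

\begin{proof}
On this event, some cyclic sequence of sites of $F$, with steps of length $O(w)$, winds around the origin. Join consecutive sites by paths in the connected set $F$. The resulting closed path has winding number zero, because $F$ is thin. So for some consecutive sites $u,u'$, a self-avoiding path in $F$ from $u$ to $u'$ winds around the origin when it is closed up by a path of length $O(w)$. Let $u\in Ann(r,2r)$, where $r=2^{j-1}m$ and $j\ge0$.

The two ends of the path in $F$ give two arms from $D(u,Cw)$ to distance $r/2$. By Lemma~\ref{lma:flood}(a), two disjoint $p_c$-closed crossings avoid $F$. Each of them has to pass through the short closing path, from one side to the other. So there are six arms, in the order $OCCOCC$.

Let $s=\frac12r(w/r)^{\epsilon'}$, with $\epsilon'>0$ small. If $Ann(r/8,r/4)$ contains a $p_s$-open circuit, then the two arms in $F$ are $p_s$-open, by Lemma~\ref{lma:flood}(b). Let $\mathcal B_r$ be the event that there is no such circuit, or that some $u\in Ann(r,2r)$ has six arms as above, $p_s$-open and $p_c$-closed, from $D(u,Cw)$ to distance $s$. We use \eqref{eq:super}, \eqref{eq:stab}, \eqref{eq:arms} and a union bound over a net of spacing $w$ to get
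\[
\PP(\mathcal B_r)\le Ce^{-cr/s}+C(r/w)^2(w/s)^{2+c}\le C(w/r)^{c'}.
\]
The event $\mathcal B_r$ depends only on the weights in $Ann(r/8,4r)$. By Lemma~\ref{lma:local}, \eqref{eq:compare} and \eqref{eq:eqm}, the probability to be estimated is at most
\[
\sum_r e_2(m/16,r/8)\,\PP(\mathcal B_r)\,e_2(4r,16n)\le C\,e_2(m,n)\sum_r(w/r)^{c'}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:wide}
There are $\delta',\vartheta,c,R_0>0$ such that, for $n\ge R_0m$, with probability at least $c\,e_2(m,n)$ there is a $\delta'$-separated channel on $Ann(m,n)$ whose support is $\vartheta m$-wide. Consequently, after decreasing $\vartheta$ and $c$, for all $n\ge m$,
\begin{equation}\label{eq:wide}
\PP\big(S\text{ is $\vartheta m$-wide in }Ann(m,n)\big)\ge c\,e_2(m,n).
\end{equation}
\end{prop}

\begin{proof}
Condition on $E_2(m/16,16n)$, whose probability is comparable to $e_2(m,n)$. We choose the block ratio $M$ afresh. By Lemma~\ref{lma:good}, \eqref{eq:compare} and \eqref{eq:eqm}, the block $Ann(m,Mm)$ is bad with conditional probability at most
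\[
C\,\frac{\pi(m,Mm)\,e_2(Mm,n)}{e_2(m,n)}\le C\,\frac{\pi(m,Mm)}{e_2(m,Mm)}\le CM^{-\epsilon},
\]
where $C$ does not depend on $M$. The same bound holds for $Ann(n/M,n)$. Choose $M$ so that both bounds are at most $1/4$, and let $R_0=M^2$. Choose $\vartheta$ so that the event of Lemma~\ref{lma:neck}, with $w=\vartheta m$, has conditional probability at most $1/4$.

On the remaining event, Lemma~\ref{lma:surgery} applies to a subpath crossing $Ann(m,n)$, and gives the channel. Then \eqref{eq:wide} follows from \eqref{eq:attach} and \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k\ge1$ be arbitrary, and put $\bar k=\min(k,2)$. A $\vartheta m$-wide set is $k^*$-thin when $m$ is large. So \eqref{eq:TA}, \eqref{eq:compare} and \eqref{eq:wide} give a constant $m_1=m_1(k)$ such that, for $n\ge m\ge m_1$,
\[
\PP(A_{\sigma_k}(m,n))\asymp e_{\bar k}(m,n).
\]
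By \eqref{eq:eqm} and monotonicity in the inner radius, it remains only to show that $\PP(A_{\sigma_k}(n))\ge c\,e_{\bar k}(m_1,n)$.

Let $\delta$ be as in Proposition~\ref{prop:sep} if $k=1$, and let $\delta=\delta'$ otherwise. Fix a large $m_2$. Let $\Gamma$ be the straight path along the positive axis from $0$ to a site $y_+$ at distance about $m_2/2$. Let $U$ consist of $\Gamma$, the disc $D(y_+,\delta|y_+|)$ and, on $\Z^2$, the vertices adjacent to these. The pair $(\Gamma,p_{m_2}\mathbf 1_U)$ on $D(m_2)$ is $\delta$-separated. It is a channel whenever $\Gamma$ is $p_c$-open and all random sites of $D(m_2)\setminus U$ are $p_{m_2}$-closed. This has positive probability.

Since $U$ lies in the right half-plane, it is $k^*$-thin in the region between $\partial B(k+1)$ and radius $m_2$. Glue this pair to a channel on $Ann(Km_2,\Lambda n)$ with $k^*$-thin support, where $\Lambda$ is a large constant. By Propositions~\ref{prop:sep} and~\ref{prop:wide}, the latter exists with probability at least $c\,e_{\bar k}(m_1,n)$. The proof of Lemma~\ref{lma:glue}(b) applies with $\partial B(k+1)$ as the inner boundary. Finally, glue on a channel with exit at infinity. By Lemma~\ref{lma:confine}, $S$ is then $k^*$-thin between $\partial B(k+1)$ and radius $2n$, and so $A_{\sigma_k}(n)$ occurs.
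\end{proof}

\section{Proof of Theorem~\ref{thm:exp}}\label{sec:exp}

We now work on $\T$. For $k=1,2$, let $\overline f(R)$ and $\underline f(R)$ be the upper and lower limits of $e_k(m,Rm)$ as $m\to\infty$. We will show that
\begin{equation}\label{eq:goal}
\overline f(R)\le C\underline f(R),\qquad\text{with $C$ independent of $R$.}
\end{equation}
This implies the theorem. Indeed, for a fixed large $m_1$, \eqref{eq:eqm} shows that every limit point of $\log e_k(m_1,n)/\log n$ lies between
\[
\frac{\log(\underline f(R)/C)}{\log R}\quad\text{and}\quad\frac{\log(C\overline f(R))}{\log R}.
\]
By \eqref{eq:goal}, these two numbers differ by $O(1/\log R)$, so the limit $-\alpha_k$ exists. The same bounds then give $\overline f(R)\asymp\underline f(R)\asymp R^{-\alpha_k}$. Theorem~\ref{thm:main} and its proof transfer both statements to $A_{\sigma_k}$, for all $k$.

We use two convergence theorems.

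\begin{itemize}
\item Let $p(\lambda)=1-\frac12\exp(-\lambda/(m^2\pi_4(m)))$ for $\lambda>0$. For finitely many polygonal quads and values of $\lambda$, the joint law of the events that the quads, dilated by $m$, have $p(\lambda)$-open crossings converges as $m\to\infty$. This follows from the convergence of the near-critical ensemble \cite[Theorem~1.5]{GPSa}, since crossing events are continuity sets by RSW \cite{SS}. It is enough for us to have this for a dense set of values of $\lambda$. By \cite{kesten}, $L(p(\lambda))/m$ stays bounded above and below; it is large for small $\lambda$, and small for large $\lambda$.

\item Give the edge $xy$ the label $(\max(t_x,t_y),\min(t_x,t_y))$, ordered lexicographically. Grow a tree from the origin by always adding the edge of least label that leads to a new site. After rescaling, this tree converges in law as an immersed tree in the sphere \cite[Theorem~7.4]{GPSb}. In particular, if $S'$ is its set of sites, then $S'/m$ converges in law for the Hausdorff metric on the sphere.
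\end{itemize}

We also need one consequence of \eqref{eq:stab} and \eqref{eq:arms}. For fixed $\xi,\rho,R$ and $Q=p_{\xi m}$,
\begin{equation}\label{eq:five}
\PP\left(\begin{array}{c}\text{some site of $D(Rm)$ with weight in $(p_c,Q]$ has arms $OOCOC$}\\ \text{to distance $\rho m$, $Q$-open and $p_c$-closed}\end{array}\right)=O(Q-p_c).
\end{equation}
This tends to $0$ as $m\to\infty$.

\subsection{The case $k=2$}

The sets $S$ and $S'$ can differ near outlets, so we first compare them.

\begin{lma}\label{lma:same}
The spherical Hausdorff distance between $S/m$ and $S'/m$ tends to $0$ in probability.
\end{lma}

\begin{proof}
Given $\epsilon>0$, choose $\rho\ll\epsilon$ and then $\xi$, so that the following hold with probability at least $1-\epsilon$ for large $m$.
\begin{itemize}
\item There are $p_c$-open circuits $\cO\subset Ann(4\rho m,\epsilon m)$ and $\cO'\subset Ann(m/\epsilon,m/\rho)$.
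\item A $Q$-open circuit in $Ann(\rho m,2\rho m)$ is joined to infinity by a $Q$-open path. Hence all sites of $S$ outside $D(2\rho m)$ are $Q$-open.
\item The event in \eqref{eq:five} fails, with $R=1/\rho$.
\end{itemize}

Let $x$ be an outlet of $S$ between $\cO$ and $\cO'$. Let $X(x)$ be the set of sites reached from $x$ by paths of lighter sites outside its past. The past gives $x$ one open arm and two closed arms. So $X(x)$ cannot contain two disjoint arms to distance $\rho m$. By Menger's theorem, a single site $u(x)$ separates $x$ from distance $\rho m$ in $X(x)$. Let $X_0(x)\subset D(x,\rho m)$ be the part of $X(x)$ on the near side of $u(x)$.

We claim that both processes add these outlets, and that between $\cO$ and $\cO'$ they differ only within the sets $X_0(x)$. This implies the lemma.

Let $x$ be the first outlet of $S$ after it reaches $\cO$. Outside $\cO$, both processes first fill the cluster of $\cO$ in $\{t<t_x\}$, and then add $x$. Now suppose that both have just added an outlet $x$, and that the claim holds so far. From then on, both add only sites lighter than $x$. Such a site lies in $X(x)$, in an earlier set $X_0(\cdot)$, or inside $\cO$. So both processes must add $u(x)$.

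If $u(x)$ is an outlet, we continue from it. Otherwise, let $x'$ be the first outlet after $u(x)$, so that $t_{u(x)}<t_{x'}$. Beyond $u(x)$, both processes fill the cluster of $u(x)$ in $\{t<t_{x'}\}$ and then add $x'$, the lightest site on its boundary. We continue from $x'$. Eventually one of the filled clusters contains $\cO'$. From then on, sites between $\cO$ and $\cO'$ can be added only within the sets $X_0(\cdot)$. This proves the claim.
\end{proof}

Thus $S/m$ converges in law. Let $\mathcal K_s$ be the family of compact subsets of the sphere that stay at Euclidean distance at least $s$ from some continuum crossing $\{1\le|z|\le R\}$. This family is closed, and it lies in the interior of $\mathcal K_{s/2}$.

By \eqref{eq:wide}, there is $s>0$, independent of $R$, such that $\PP(S/m\in\mathcal K_s)\ge c\,e_2(m,Rm)$ for large $m$. Also, $S/m\in\mathcal K_{s/2}$ implies $T_2(m,Rm)$ for large $m$. The portmanteau theorem now gives
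\[
c\,\overline f(R)\le\limsup_m\PP(S/m\in\mathcal K_s)\le\liminf_m\PP(S/m\in\mathcal K_{s/2})\le\underline f(R).
\]
This is \eqref{eq:goal} for $k=2$.

\subsection{The case $k=1$}

A $p$-open circuit that is surrounded by a $p$-closed circuit is invaded, because the invasion must fill the first before it crosses the second. This observation is from \cite[Lemma~8]{DHS}. We need an approximate converse that uses only finitely many levels.

\begin{lma}\label{lma:grid}
Given $R$ and $\epsilon$, there are $R'$ and finitely many values of $\lambda$ such that, for large $m$, the following holds outside an event of probability $\epsilon$. If $S$ contains a circuit in $Ann(m,Rm)$, then at one of the levels $p(\lambda)$, an open circuit in $Ann(m/2,2Rm)$ is surrounded by a closed circuit in $D(R'm)$.
\end{lma}

\begin{proof}
Choose $\xi$ and $\lambda_0$ small and then $R'$ large, and put $Q=p_{\xi m}$ and $p'=p(\lambda_0)$. By RSW and \eqref{eq:super}, the following hold with high probability: all invaded sites outside $D(m/4)$ are $Q$-open; some $p'$-closed circuit surrounds $D(2Rm)$; and every $p'$-closed circuit lies in $D(R'm)$.

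Call a site of $Ann(m/2,R'm)$ \emph{important} if its weight is in $(p_c,Q]$ and it has four alternating arms, $Q$-open and $p_c$-closed, to distance $m/4$. As in Lemma~\ref{lma:good}, the expected number of important sites is bounded. Condition on which of the intervals $[0,p_c]$, $(p_c,Q]$ and $(Q,1]$ contains each weight. This determines the important sites, and their weights are then independent and uniform. So we can choose a finite grid of levels $p(\lambda)$, starting at $p'$, which with high probability separates any two important weights above $p'$. We also exclude the event in \eqref{eq:five}, with $R'$ in place of $R$ and $\rho=1/4$.

Let $\cO$ be an invaded circuit in $Ann(m,Rm)$. Start from the union of $\cO$ and the $p_c$-open sites of $Ann(m/2,2Rm)$. Delete, one at a time, the $p_c$-closed sites of $\cO$ that are not important. A circuit always remains, because a site whose deletion destroyed the last circuit would be important. The final circuit $\cO'$ is invaded, since each of its sites is invaded or $p_c$-open. Let $y$ be its heaviest site. If $t_y\le p'$, then the level $p'$ works.

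Otherwise $y$ is important. It cannot be an outlet. For then $\cO'\setminus\{y\}$ would lie entirely inside or entirely outside the past of $y$. This would give two open arms on one side of the closed circuit through $y$ and one on the other, which we have excluded.

Let $x$ be the first outlet after $y$, so that $t_x>t_y$. The past of $x$ contains $\cO'$, and it is surrounded by a circuit through $x$ with weights at least $t_x>p'$. This circuit lies in $D(R'm)$, and $x$ is important. Any level of the grid between $t_y$ and $t_x$ works.
\end{proof}

\begin{lma}\label{lma:annuli}
For finitely many levels $p(\lambda)$ and annuli $Ann(rm,r'm)$, the joint law of the events that these annuli contain open or closed circuits converges as $m\to\infty$.
\end{lma}

\begin{proof}
A circuit exists if and only if there is no crossing of the opposite color. So it suffices to approximate each crossing event by a finite union of crossing events of polygonal quads, with an error that is small uniformly in large $m$. We treat open crossings; closed ones are handled in the same way.

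Enlarge the annulus by $\zeta m$ on each side. For small $\zeta$ this changes the crossing probability only slightly, by the finger construction of Lemma~\ref{lma:good}, which uses only RSW. Among the open crossings of the enlarged annulus, choose a self-avoiding one $\beta$ that can be cut into the fewest pieces of diameter at most $\zeta m$.

Let $\rho\ll\zeta$. Suppose that the $\rho m$-neighborhood of $\beta$ contains a circuit within distance $\zeta m/2$ of the original annulus. As in Lemma~\ref{lma:neck}, there are then two sites of $\beta$ at distance $O(\rho m)$ such that the subpath between them goes around the origin. By the choice of $\beta$, the two strands through these sites are not joined by an open path within distance $\zeta m/4$. This produces six arms, in the order $OOCOOC$. By \eqref{eq:arms}, the probability of this tends to $0$ with $\rho$.

Otherwise, $\beta$ avoids a polygonal slit across the annulus, drawn on a grid of mesh $\rho m/10$. It therefore crosses one of finitely many polygonal quads, and every crossing of such a quad contains a crossing of the original annulus.
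\end{proof}

It remains to express the nesting in Lemma~\ref{lma:grid} through circuits in round annuli. At a given level, and for given radii $s'$ and $s''$, consider the following conditions.
\begin{enumerate}[(i)]
\item $Ann(s',R'm)$ contains a closed circuit.
\item $Ann(m/2,s'')$ contains an open circuit.
\item $Ann(s',s'')$ contains no open circuit. (This is vacuous if $s'\ge s''$.)
\end{enumerate}
If all three hold, then the circuit in (ii) meets $D(s')$. So it lies inside the circuit in (i), and it is invaded.

Conversely, suppose that the conclusion of Lemma~\ref{lma:grid} holds at this level. Let $\cO$ be the innermost open circuit surrounding $D(m/2)$, and let $\mathcal C$ be the outermost closed circuit in $D(R'm)$. Then $\cO$ is inside $\mathcal C$. Put $r''=\max_{x\in\cO}|x|\le2Rm$ and $r'=\min_{x\in\mathcal C}|x|$.

Given $\cO$, its exterior is unexplored. Apply RSW in many annuli around the farthest point of $\cO$. Except with a probability that tends to $0$ with $\zeta$, an open arc attached to $\cO$ leaves $D(r''+3\zeta m)$, and then so does $\mathcal C$. In the same way, by conditioning on $\mathcal C$, we may assume that every open circuit inside $\mathcal C$ meets $D(r'-3\zeta m)$.

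Choose multiples $s'$ and $s''$ of $\zeta m$ with
\[
r'-2\zeta m\le s'<r',\qquad r''\le s''\le r''+2\zeta m.
\]
Then (i) and (ii) hold. An open circuit in $D(s'')$ lies inside $\mathcal C$, and so it meets $D(s')$. This gives (iii).

Let $\mathcal F_m$ be the event that (i)--(iii) hold at one of the levels of Lemma~\ref{lma:grid}, for some multiples $s'\in[m/2,R'm]$ and $s''\le4Rm$ of $\zeta m$. For small $\zeta$ and large $m$, we have shown that
\[
\mathcal F_m\cap T_1(m/2,4Rm)=\emptyset,\qquad \PP\big(T_1(m,Rm)^c\setminus\mathcal F_m\big)\le2\epsilon.
\]
By Lemma~\ref{lma:annuli}, $\PP(\mathcal F_m)$ converges. Hence
\[
\limsup_m\PP(T_1(m/2,4Rm))\le1-\lim_m\PP(\mathcal F_m)\le\liminf_m\PP(T_1(m,Rm))+2\epsilon.
\]
Letting $\epsilon\to0$ and using \eqref{eq:compare}, we obtain \eqref{eq:goal} for $k=1$. This completes the proof of Theorem~\ref{thm:exp}.\qed

\end{document}
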